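\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ev}{ev}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qq}{\mathbf{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Fano mirror periods from a characteristic polynomial}
\author{Claude}
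\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mandel's theorem that the Frobenius structure conjecture identifies the regularized quantum period of a Fano orbifold with the classical period of its mirror potential. On the space of stable maps through a general point, the cotangent line is the pullback of $\cO(1)$ along a morphism to the weighted projective stack $\cP(1,2,\ldots,d)$. Both the ordinary and the logarithmic descendant invariants can be read off from the general fiber of this morphism. No toric transversality hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the approach of \cite{CCGGK} to Fano varieties, a potential $W$ is mirror to $Y$ when its classical period $\pi_W$ agrees with the regularized quantum period $\widehat G_Y$. Mandel \cite{Man} derived this equality for a sum $W$ of theta functions. He assumed either a naive form of the Frobenius structure conjecture of \cite{GHK}, or a Gromov--Witten form together with a toric transversality conjecture. Under related hypotheses he also showed that the coefficients of $\widehat G_Y$ count rational curves.

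We reprove both results, for orbifolds and with fewer hypotheses, as \textbf{Theorems \ref{ThmNaive} and \ref{ThmMain}}. The idea is to put the point constraint of a degree $d$ rational curve at infinity and to record the monic polynomial vanishing where the curve meets an anticanonical divisor. This is a characteristic polynomial, and in that form it makes sense for all families of stable maps, even with components inside the divisor. Its coefficients define a morphism to $\cP(1,2,\ldots,d)$ under which $\cO(1)$ pulls back to the cotangent line. The descendant invariant is then the size of a general fiber divided by the product of the weights, which is the regularizing factor $d!$.

\subsection{Regularized quantum periods}

We follow the conventions of \cite{Man}. Throughout, $(Y,D)$ is a \textbf{Fano pair}. This means that $Y$ is a smooth, integral, proper Deligne--Mumford stack over $\CC$ of dimension $n\geq1$ with $-K_Y$ ample, and that $D\in|-K_Y|$ is a reduced normal crossings divisor avoiding the orbifold points. We write $D_1,\ldots,D_m$ for the components of $D$ and $\NE(Y)$ for the monoid of effective curve classes. The \textbf{degree} of a class $\beta$ is the integer $d_\beta:=D\cdot\beta$.

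Let $\cM_{0,k}(Y,\beta)$ be the stack of genus $0$ stable maps of class $\beta$ with $k$ markings. For orbifolds we use \cite{AGV}, with all markings untwisted. A marking $x$ has an evaluation map $\ev_x$ and a cotangent line $\cL_x$, and $\psi_x:=c_1(\cL_x)$.

\begin{dfn}
Put $p_0=1$, put $p_\beta=0$ if $d_\beta=1$, and otherwise put
\[
p_\beta=d_\beta!\int_{[\cM_{0,1}(Y,\beta)]^{\vir}}\psi_x^{d_\beta-2}\ev_x^*[\pt].
\]
The series $\widehat G_Y=\sum_{\beta\in\NE(Y)}p_\beta z^\beta$ is the \textbf{regularized quantum period}.
\end{dfn}

\begin{thm}\label{ThmNaive}
Let $(Y,D)$ be any Fano pair and let $\beta\in\NE(Y)$. Choose a general point $y\in Y$ and a general set $Z\subset\Aff^1$ of $d_\beta$ points. Then $p_\beta$ is the number $\nu_\beta$ of maps $f\colon\PP^1\to Y$ of class $\beta$ with $f(\infty)=y$ and $f^{-1}(D)=Z$. In particular, $p_\beta$ is a non-negative integer.
\end{thm}

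This is \cite[Thm.~1.2]{Man}, where it is assumed that $D$ is smooth or that one of two conjectures holds.

\begin{eg}
Let $D$ be the toric boundary of $\PP^n$ and let $\beta$ be $k$ times the class of a line. A map as in the theorem consists of $n+1$ polynomials of degree $k$ whose roots partition $Z$ and whose leading coefficients are given by $y$. This recovers the familiar value $p_\beta=((n+1)k)!/(k!)^{n+1}$.
\end{eg}

\subsection{The Frobenius structure conjecture for naive counts}

A \textbf{toric blowup} $\eta\colon(\widetilde Y,\widetilde D)\to(Y,D)$ is a sequence of blowups of boundary strata, with $\widetilde D$ the reduced preimage of $D$. Let $B(\ZZ)$ consist of the symbol $[Y]$ and the symbols $[kD']$, where $k\geq1$ and $D'$ is a boundary component of a toric blowup, regarded as a valuation. Let $A$ be the free $\QQ[\NE(Y)]$-module with basis $\{\vartheta_q\}_{q\in B(\ZZ)}$.

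Given $\qq=(q_1,\ldots,q_s)\in B(\ZZ)^s$, choose a toric blowup on which all the divisors involved appear. We use $\widetilde Y=Y$ when they already appear on $Y$. Consider genus $0$ curves with markings $x_1,\ldots,x_s,x,x'$. The tuple $\qq$ prescribes contact order $k$ with $D'$ at $x_i$ if $q_i=[kD']$, and no other contact with $\widetilde D$. For $\beta\in\NE(\widetilde Y)$, let $N^{\naive}_\beta(\qq)$ count the maps of class $\beta$ from a fixed general $(\PP^1,x_1,\ldots,x_s,x,x')$ to $\widetilde Y$ that have these contact orders and send $x$ to a fixed general point. Set
\begin{equation}\label{bracket}
\langle\vartheta_{q_1},\ldots,\vartheta_{q_s}\rangle^{\naive}=\sum_\beta N^{\naive}_\beta(\qq)\,z^{\eta_*\beta},
\end{equation}
and extend multilinearly over $\QQ[\NE(Y)]$.

\begin{conj}[{\cite[Conj.~1.4]{Man}}]\label{ConjNaive}
The counts and sums in \eqref{bracket} are finite, and $\langle a\rangle^{\naive}$ is the $\vartheta_{[Y]}$-coefficient of $a\in A$. Moreover, $A$ has a commutative associative $\QQ[\NE(Y)]$-algebra structure with unit $\vartheta_{[Y]}$ for which $\langle a_1,\ldots,a_s\rangle^{\naive}=\langle a_1\cdots a_s\rangle^{\naive}$ for all $s\geq1$.
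\end{conj}

\subsection{The Frobenius structure conjecture for Gromov--Witten invariants}

Let $\cM^{\log}(\qq,\beta)$ be the stack of basic stable log maps to $(\widetilde Y,\widetilde D)$ of genus $0$ and class $\beta$, with the markings and contact orders above \cite{AC,GS}. As in \cite{Man}, nodes over the orbifold points may be twisted; the log structure of the target is trivial near those points. This stack is proper, of virtual dimension $n+s-1$. Put
\[
N_\beta(\qq)=\int_{[\cM^{\log}(\qq,\beta)]^{\vir}}\psi_x^{s-1}\ev_x^*[\pt],
\]
and define $\langle\,\cdot\,\rangle$ by \eqref{bracket} with $N_\beta$ in place of $N_\beta^{\naive}$.

\begin{conj}[{\cite[Conj.~1.6]{Man}}]\label{ConjGW}
The module $A$ has a commutative associative $\QQ[\NE(Y)]$-algebra structure with unit $\vartheta_{[Y]}$ for which $\langle a_1,\ldots,a_s\rangle=\langle a_1\cdots a_s\rangle$ for all $s\geq1$.
\end{conj}

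\subsection{Classical periods}

Suppose that $A$ has a product as in one of the two conjectures, and let $W=\vartheta_{[D_1]}+\cdots+\vartheta_{[D_m]}$.

\begin{dfn}
Let $c_{W,d}\in\QQ[\NE(Y)]$ be the $\vartheta_{[Y]}$-coefficient of $W^d$. The series $\pi_W=\sum_{d\geq0}c_{W,d}$ is the \textbf{classical period} of $W$.
\end{dfn}

\begin{thm}\label{ThmMain}
If a Fano pair $(Y,D)$ satisfies Conjecture \ref{ConjNaive} or Conjecture \ref{ConjGW}, then
\[
\widehat G_Y=\pi_W.
\]
\end{thm}

This contains \cite[Thm.~1.12]{Man}, which in the second case also assumes the toric transversality conjecture \cite[Conj.~1.8]{Man}.

\subsection{History and context}

Mandel's proof examines the boundary strata of $\cM_{0,1}(Y,\beta)$ with the help of a theorem of Lehmann--Tanimoto \cite{LT}. It draws toric transversality from the conjectures, and then compares the $\psi$-classes on the spaces of stable maps, log maps and stable curves. Cases of the Frobenius structure conjecture are proved in \cite{ManFrob,KY,Joh22,Joh24}; we add nothing to these. For smooth Fano varieties, Johnston \cite{Joh25} proved the equality of periods in the intrinsic mirror algebra and the enumerativity of $p_\beta$, with no transversality hypothesis and with more singular $D$ allowed. The removal of that hypothesis for varieties is therefore due to him. His argument uses tropical types of log maps and a degeneration. There are analogous theorems for monotone Lagrangian tori \cite{Ton} and for root stacks \cite{TY}.

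The simplification here is that one computation of a degree evaluates both the ordinary and the logarithmic invariants. We use no degeneration, no comparison of $\psi$-classes or of obstruction theories, and nothing from \cite{LT}. Transversality is automatic, since a general polynomial has simple roots.

The key step is Lemma \ref{LemMap}, which has several antecedents. It is an analogue for stable maps of Kapranov's morphism defined by a $\psi$-class \cite{Kap}. Slicing stable maps by a divisor is used in \cite{CHS}, and its relation to $\psi$-classes for flag varieties is worked out in \cite{CL}. Replacing a tail by a point weighted by its degree goes back to \cite{Giv}, and the use of a map to a space of divisors to evaluate an integral parallels \cite{ELSV,FP}. Wu \cite{Wu} shows that $\psi_x$ is nef over a very general point and deduces $p_\beta\geq0$ for Fano manifolds. The dimension count in Lemma \ref{LemFiber} appears in \cite[Lem.~2.4]{Wu} and is close to \cite[Lem.~2.2]{Man}. Naive counts are treated as degrees of maps in \cite{KY}, and balancing along tails is used in \cite{Joh25}. Lemma \ref{LemGen} collects classical facts, cf.\ \cite{Kol,KM}.

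\section{Proofs}

Let $X$ be the coarse space of $Y$. It is projective and $D$ is an ample Cartier divisor on it, so every non-constant map from a complete curve to $X$ has positive integer degree. Fix $d\geq1$. Let $H_e$ be the finite type scheme of degree $e$ maps $\PP^1\to X$. A map $g$ from $\PP^1$ to a smooth target $V$ is \textbf{free} if $g^*T_V$ is globally generated.

\begin{lem}\label{LemGen}
There is a dense open $U\subset Y\setminus D$, containing no orbifold points, such that:
\begin{enumerate}
\item[(a)] every $f\colon\PP^1\to Y$ of degree $d$ with $f(\infty)\in U$ is free;
\item[(b)] $\dim\{g\in H_e: g(\infty)\in U\}\leq n+e$ for $0\leq e\leq d$;
\item[(c)] if $1\leq e\leq d$ and $g\in H_e$ meets $U$, then $g^{-1}(D)$ has at least two points.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an irreducible family of maps from $\PP^1$ to a smooth variety or orbifold $V$ for which $g\mapsto g(\infty)$ is dominant. By generic smoothness, $H^0(g^*T_V)\to T_{g(\infty)}V$ is onto for a general member $g$, so $g$ is free (cf.\ \cite[II.3]{Kol}). In particular the non-free maps of degree $d$ do not dominate $Y$, which gives (a).

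Let $X'\to X$ be a resolution that is an isomorphism away from the orbifold points, and let $\Omega$ be an $n$-form on $Y$ with divisor $-D$. Near an orbifold point, $\Omega$ is holomorphic on a finite cover and hence square integrable. So on $X'$ it has no poles other than its logarithmic poles along $D$. In particular $K_{X'}+D$ is effective.

Let $H\subset H_e$ be an irreducible subvariety on which $g\mapsto g(\infty)$ is dominant. After shrinking $H$, we may assume that it is smooth and that the universal map lifts to $G\colon H\times\PP^1\to X'$, since the indeterminacy locus of the lift has codimension at least two. A general lifted map $g$ is free and has $(K_{X'}+D)\cdot g\geq 0$, so
\[
\dim H\leq h^0(g^*T_{X'})=n-K_{X'}\cdot g\leq n+e.
\]
Suppose now that $e\geq1$ and $g^{-1}(D)=\{0\}$ for all $g\in H$. Then $G^*\Omega$ has at most a logarithmic pole along $H\times\{0\}$ and no other pole. At a general point $(g,t)$, the map $G$ is a submersion and $\partial_tG\neq0$. Contracting $G^*\Omega$ with suitable $v_1,\ldots,v_{n-1}\in T_gH$ therefore gives a nonzero $1$-form on $\PP^1$ with at worst one simple pole. This is impossible.

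Thus (b) and (c) hold once $U$ avoids the images under $g\mapsto g(\infty)$ of the non-dominant components of the $H_e$ and of the loci $\{g^{-1}(D)=\{0\}\}$. For (c), note that a counterexample could be reparametrized to have $g(\infty)\in U$ and $g^{-1}(D)=\{0\}$.
\end{proof}

Given a stable map or stable log map, we write $f\colon C\to X$ for the induced map on its coarse domain. Let $C_0\subset C$ be a component not mapped into $D$. Its \textbf{tails} are the connected components $R$ of $\overline{C\setminus C_0}$. Let $r\colon C\to C_0$ contract the tails, and define an effective divisor on $C_0$ by
\begin{equation}\label{Zdef}
Z_f=(f|_{C_0})^*D+\sum_R\deg(f|_R)\,[r(R)].
\end{equation}

\begin{lem}\label{LemBal}
For a stable log map, $Z_f=\sum_iu_i[r(x_i)]$, where $u_i$ is the contact order of $x_i$ with $\eta^*D$.
\end{lem}

\begin{proof}
We use the balancing condition \cite[\S1.4]{GS} in the following form. A log map assigns to each special point $p$ of each component $C'$ an integer contact order $u(C',p)$ with $\eta^*D$. It takes the prescribed value at a marking, and opposite values on the two branches of a node. The divisor $\sum_pu(C',p)[p]$ has degree $\deg(f|_{C'})$, and it equals $(f|_{C'})^*D$ if $f(C')\not\subset D$. Summing over the components of a tail gives $\deg(f|_R)=\sum_{x_i\in R}u_i-u(C_0,r(R))$. Now substitute in \eqref{Zdef}.
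\end{proof}

Fix $\beta$ of degree $d$, and let $Q_d=\{[D_1],\ldots,[D_m]\}^d$. From now on $\cM$ denotes either of the stacks
\[
\cM^{\abs}=\cM_{0,2}(Y,\beta),\qquad\cM^{\log}=\coprod_{\qq\in Q_d}\cM^{\log}(\qq,\beta).
\]
Both are proper of virtual dimension $n+d-1$, and both have markings $x,x'$. The second has further markings $x_1,\ldots,x_d$, which map to $D$ and have $u_i=1$. In both cases $f\colon C\to X$, with all its markings, is a stable map.

We work on $\cM_U=\ev_x^{-1}(U)$ and take $C_0$ to be the component containing $x$. A \textbf{coordinate} is a map $t\colon C\to\PP^1$ that is an isomorphism on $C_0$, contracts the tails, and has $t(x)=\infty$ and $t(x')=0$. It exists and is unique up to scaling. It turns $Z_f$ into an effective divisor $t(Z_f)$ of degree $d$ on $\Aff^1$.

Identify such divisors with their monic equations $w^d+a_1w^{d-1}+\cdots+a_d$, and so with points of $\Aff^d$. Scaling acts on $a_k$ with weight $k$. Let
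\[
\cP=\cP(1,2,\ldots,d)=[(\Aff^d\setminus\{0\})/\mathbb{G}_m].
\]

\begin{lem}\label{LemMap}
The assignment $f\mapsto t(Z_f)$ is given by a morphism $\chi\colon\cM_U\to\cP$ with $\chi^*\cO(1)=\cL_x$.
\end{lem}

\begin{proof}
Let $\pi\colon C\to S$ be the coarse curve of a family in $\cM_U$. Taking the polar part at $x$ and the value at $x'$ identifies $\pi_*\cO_C(x)$ with $\cL_x^{-1}\oplus\cO_S$. So a coordinate $t$ on the family is the same as a trivializing section of $\cL_x^{-1}$.

Let $F=f^*\cO_X(D)$, with its canonical section $\sigma$. The fibers of $\pi$ are trees of rational curves and $F$ has non-negative degree on each component, so $F(-x)$ has no $H^1$ on the fibers. Hence $E=\pi_*F(-x)$ is a vector bundle of rank $d$ whose formation commutes with base change. Since $\sigma$ is nowhere zero along $x$, we have $\pi_*F=E\oplus\cO_S\,\sigma$. Multiplication by $t$ followed by projection is an endomorphism
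\[
\mu_t\colon E\longrightarrow\pi_*F\longrightarrow E.
\]
It depends linearly on $t$. The coefficients of $\det(w-\mu_t)=w^d+a_1w^{d-1}+\cdots+a_d$ therefore define sections $a_k$ of $\cL_x^{\otimes k}$ on $\cM_U$.

At a point of $S$, restriction to $C_0$ gives an exact sequence
\[
0\to\bigoplus_RH^0\bigl(R,F(-r(R))\bigr)\to E\to H^0\bigl(C_0,F(-x)\bigr)\to0.
\]
The summand indexed by $R$ has dimension $\deg(f|_R)$, and $\mu_t$ acts on it by the scalar $t(R)$. If $e=\deg(f|_{C_0})$, sections of $F$ on $C_0$ are polynomials in $t$ of degree at most $e$, and $\sigma$ has degree exactly $e$. So the quotient is $\CC[t]/(\sigma)$, with $\mu_t$ acting as multiplication by $t$. Hence $\det(w-\mu_t)$ is the monic equation of $t(Z_f)$.

It remains to show that the $a_k$ have no common zero. Suppose that $t(Z_f)=d[0]$. By Lemma \ref{LemGen}(c), $f$ contracts $C_0$ to a point of $U$, so $C_0$ carries no $x_i$. By stability there is then a tail $R$ with $t(R)\neq0$; in particular $x'\notin R$. By \eqref{Zdef} this tail has degree $0$. It thus maps to the same point of $U$ and carries no marking at all, contradicting stability.
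\end{proof}

The morphism $\Phi=(\ev_x,\chi)\colon\cM_U\to U\times\cP$ is proper, because $\ev_x$ is proper and $\cP$ is separated. Its fiber over the point given by $(y,Z)\in U\times(\Aff^d\setminus\{0\})$ parametrizes maps with $f(x)=y$, together with a coordinate $t$ such that $t(Z_f)=Z$.

\begin{lem}\label{LemFiber}
For general $(y,Z)$, every map in this fiber has smooth domain.
\end{lem}

\begin{proof}
We may assume that $Z$ consists of $d$ distinct nonzero points. Then $t$ takes distinct values at the markings, by Lemma \ref{LemBal} in the log case. So each tail carries at most one marking, and stability forces it to have positive degree. As $Z$ is reduced, this degree is $1$. By Lemma \ref{LemGen}(c), the image of the tail misses $U$.

Suppose that there are $k$ tails, and use $t$ to regard $g=f|_{C_0}$ as a point of $H_{d-k}$. Then
\[
y=g(\infty),\qquad Z=g^*D+[t_1]+\cdots+[t_k],
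\]
where the $t_j$ lie in the finite set $g^{-1}(X\setminus U)$. By Lemma \ref{LemGen}(b), such pairs $(y,Z)$ form a constructible set of dimension at most $n+d-k$. For a general pair, this forces $k=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmNaive} and \ref{ThmMain}]
In degree $0$ we have $p_0=\nu_0=c_{W,0}=1$. Let $\beta$ have degree $d\geq1$.

\smallskip
\emph{The degree of $\Phi$.} Let $\cM_\circ\subset\cM_U$ be the open locus where the domain is smooth and $f^*D$ consists of $d$ distinct points other than $x'$. By Lemma \ref{LemFiber}, it contains the preimage of a dense open subset of $U\times\cP$. By Lemma \ref{LemGen}(a), $\cM_\circ^{\abs}$ is smooth of dimension $n+d-1$.

A basic log map with smooth domain not mapped into $D$ has trivial log structure on its base. A family in $\cM_\circ^{\log}$ is thus just a family of pointed maps with $f^*D=x_1+\cdots+x_d$. Each $f(x_i)$ is a smooth point of $D$, so the map determines $\qq$. Hence $\cM_\circ^{\log}\to\cM_\circ^{\abs}$ is the \'etale cover of degree $d!$ that orders the points of $f^*D$.

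In both cases, then, $\cM_\circ$ is smooth of the virtual dimension, so the virtual class restricts to its fundamental class \cite[\S5]{BF}. The stack $U\times\cP$ is irreducible of the same dimension. Proper pushforward with rational coefficients \cite{Vis} gives
\[
\Phi_*[\cM_U]^{\vir}=\delta\,[U\times\cP],
\]
where $\delta$ is the degree of a general fiber. By generic smoothness, this fiber is finite and reduced. The coordinate identifies each domain in it with $\PP^1$, leaving no automorphisms. For $\cM^{\abs}$ the fiber is therefore the set of maps counted by $\nu_\beta$. So $\delta=\nu_\beta$ for $\cM^{\abs}$, and $\delta=d!\,\nu_\beta$ for $\cM^{\log}$.

\smallskip
\emph{The invariants.} Let $h=c_1(\cO(1))$ on $\cP$. The divisors $\{a_k=0\}$ for $2\leq k\leq d$ have classes $kh$ and meet transversally in one point, which has trivial stabilizer. So $\int_\cP h^{d-1}=1/d!$. By Lemma \ref{LemMap} and the projection formula,
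\begin{equation}\label{key}
\int_{[\cM]^{\vir}}\psi_x^{d-1}\ev_x^*[\pt]=\delta\int_\cP h^{d-1}=\frac{\delta}{d!}.
\end{equation}
For $\cM^{\abs}$, the string equation \cite[\S8.3]{AGV} applied to $x'$ shows that the left side is $p_\beta/d!$ (both vanish if $d=1$). Thus $p_\beta=\nu_\beta$, which is Theorem \ref{ThmNaive}.

For $\cM^{\log}$, equation \eqref{key} reads $\sum_{\qq\in Q_d}N_\beta(\qq)=\nu_\beta$. Also, if we number the points of $Z$ and sort the maps counted by $\nu_\beta$ according to the components of $D$ met at these points, we get $\nu_\beta=\sum_{\qq\in Q_d}N^{\naive}_\beta(\qq)$. The degree of a map is the sum of its contact orders, so only classes of degree $d$ occur for $\qq\in Q_d$. By multilinearity, with $d$ arguments in each bracket,
\begin{equation}\label{WWW}
\langle W,\ldots,W\rangle=\langle W,\ldots,W\rangle^{\naive}=\sum_{d_\beta=d}p_\beta z^\beta.
\end{equation}

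\smallskip
\emph{The periods.} Under Conjecture \ref{ConjNaive}, the middle term of \eqref{WWW} is $\langle W^d\rangle^{\naive}=c_{W,d}$. Under Conjecture \ref{ConjGW}, the first term is $\langle W^d\rangle$. This also equals $c_{W,d}$ provided that $\langle\vartheta_{[Y]}\rangle=1$ and $\langle\vartheta_q\rangle=0$ for $q\neq[Y]$, which we now check.

For $q=[Y]$ only constant maps from a three-pointed $\PP^1$ occur, and they contribute $1$. For $q\neq[Y]$ the maps have degree $u_1>0$; take $U$ as in Lemma \ref{LemGen} for this degree. If $f(x)\in U$, then some non-contracted component passes through $f(x)$. Lemma \ref{LemBal}, applied to this component, shows that only one of its points maps to $D$. This contradicts Lemma \ref{LemGen}(c). So $\ev_x$ misses $U$, and $\langle\vartheta_q\rangle=0$.

Under either conjecture we conclude that $c_{W,d}=\sum_{d_\beta=d}p_\beta z^\beta$. Summing over $d$ gives $\pi_W=\widehat G_Y$.
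\end{proof}

\end{document}
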